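\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\La}{\mathfrak a}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Homogeneous strictly pseudoconvex CR manifolds]
{Homogeneous strictly pseudoconvex CR manifolds of amenable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in all dimensions, the strictly pseudoconvex CR manifolds which are locally homogeneous under an amenable Lie group, for instance a solvable one. They form six families. The proof rests on a structure theorem for K\"ahler manifolds with a transitive amenable group of homotheties, which also describes all left-invariant locally conformally K\"ahler metrics on solvable Lie groups.
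\end{abstract}

\maketitle

\section{Introduction}

Homogeneous contact manifolds were described by Alekseevsky in terms of coadjoint orbits~\cite{A}. To find the invariant CR structures on them is a much finer problem. One way of making it tractable is to require a symmetry, that is, an involution acting as $-1$ on a contact hyperplane. Under this assumption Bieliavsky, Falbel and Gorodski settled the sub-Riemannian case~\cite{BFG}, and Alekseevsky and Gorodski the case of a semisimple group~\cite{AG}. In this paper we assume no symmetry, and we consider the groups that have no noncompact simple factor.

A \emph{strictly pseudoconvex CR manifold} is a contact manifold $M^{2n+1}$ with an integrable complex structure on the contact distribution whose Levi form is definite. It is \emph{locally homogeneous} under a finite-dimensional Lie algebra $\Lg$ if $\Lg$ acts transitively by infinitesimal CR automorphisms; it is then locally a real-analytic hypersurface in $\C^{n+1}$. We call $\Lg$ \emph{amenable} if its Levi factor is compact. Our main result is the local classification of these manifolds for amenable $\Lg$ and arbitrary $n$.

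The problem goes back to \'E.~Cartan, who solved it for $n=1$ and all~$\Lg$~\cite{C}. The case $n=2$ was completed only recently, in work of Loboda, Kossovskiy, Doubrov, Medvedev, Merker and The~\cite{L,KL,DMeT,DMT}. For general $n$, compact groups were treated by Morimoto and Nagano and by Azad, Huckleberry and Richthofer~\cite{MN,AHR}. The Sasakian case, in which the Reeb flow preserves the CR structure, reduces to the theory of homogeneous K\"ahler manifolds~\cite{GPV,DN}. For solvable groups we know of no earlier classification with $n\geq3$. We do not settle the case of an arbitrary Lie algebra, where further examples occur, such as Cartan's orbits of $SL_2\R$.

\subsection{Summary of arguments and results}

Let an amenable Lie algebra $\Lg$ act transitively on a complex manifold $N$, with points $\zeta$. A \emph{relative invariant} is a positive function $\Delta$ with $v\Delta=\nu(v)\Delta$ for all $v\in\Lg$, where $\nu$ is a character. A \emph{period map} is a holomorphic map $\tau$ from $N$ to the Siegel upper half-space of degree $k\geq0$, equivariant for a homomorphism $\Lg\to\mathfrak{sp}(2k,\R)$. For $z\in\C^k$ we put $x=\im z$ and
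\begin{gather*}
Q_\tau(z,\zeta)=x^t(\im\tau(\zeta))^{-1}x,\\
P_\lambda(x_1,x_2)=\lambda(x_2+x_1^2)^{3/2}-3x_1x_2-2x_1^3\qquad(x_2+x_1^2>0).
\end{gather*}

\begin{thm}\label{main1}
A strictly pseudoconvex CR manifold which is locally homogeneous under an amenable Lie algebra is locally CR equivalent to a hypersurface in Table~1. Conversely, all these hypersurfaces are strictly pseudoconvex and locally homogeneous under an amenable Lie algebra.
\end{thm}

{\footnotesize
\[\begin{array}{|c|l|l|}
\hline
\mbox{Type}&\mbox{Hypersurface}&\mbox{Conditions}\\ \hline
\mathrm{I}&\im w=\Phi(\zeta)&dd^c\Phi\mbox{ an invariant K\"ahler form}\\
\mathrm{II}&\im w=Q_\tau\pm\Delta(\zeta)&\pm dd^c\Delta>0\\
\mathrm{III}&\im w=Q_\tau+\delta(\zeta)\log\Delta(\zeta)&dd^c\delta=0,\ dd^c(\delta\log\Delta)>0\\
\mathrm{IV}&|x|=e^{\gamma\arg x}\Delta(\zeta)&dd^c\Delta<0,\ k\geq2,\ \gamma=0\mbox{ if }k>2\\
\mathrm{V}&\im w=P_\lambda(x_1,x_2)+\sum_{j\geq3}|z_j|^2&\lambda>2\\
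\mathrm{VI}&\mbox{principal $K$-orbit in }K^{\C}/L^{\C}&K/L\mbox{ compact symmetric of rank one}\\ \hline
\end{array}\]
\begin{center}
\textsc{Table 1: Homogeneous strictly pseudoconvex hypersurfaces}
\end{center}}

\medskip

In types II--IV, $N$ is a homogeneous bounded domain, possibly a point, and $\Delta$, $\delta$ are relative invariants. They are then the classical power functions of $N$; see subsection~\ref{sec:siegel}. For $n=1$ these types give Cartan's tubes over plane curves, and type V with $n=2$ occurs in~\cite{KL}. The types overlap, and we do not discuss the coincidences.

Most of the work concerns the quotient of $M$ by a one-dimensional ideal. A \emph{self-similar K\"ahler space} is a germ of K\"ahler manifold $(Y,\omega)$ with a transitive amenable Lie algebra $\Lg$ of real holomorphic vector fields such that $L_v\omega=\chi(v)\omega$, where $\chi$ is a character vanishing on the isotropy algebra $\Lh$. Let $\rho$ be a relative invariant with character $\chi$. Then $\omega/\rho$ is an invariant locally conformally K\"ahler metric, and in complex dimension at least two every such metric arises in this way.

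\begin{thm}\label{main2}
Let $Y$ be a self-similar K\"ahler space with $\chi\neq0$. Up to constant factors in $\omega$ and $\rho$, one of the following holds.
\begin{enumerate}
\item[(a)] $Y=B\times\C^k$, the projection onto $B$ is equivariant, $\rho$ is a function on $B$, and $\omega=dd^c(Q_\tau+\varphi_B)$ for a period map $\tau$ on~$B$. Here either $\varphi_B=\pm\rho$, or $\rho$ is pluriharmonic and $\varphi_B=\rho\log\Delta$ for a relative invariant $\Delta$ on $B$.
\item[(b)] $Y$ is flat and $\rho$ is the squared distance to a real affine subspace.
\item[(c)] $\omega=dd^c(P_\lambda+\sum_{j\geq3}|z_j|^2)$ with $\lambda>2$, and $\rho=(x_2+x_1^2)^{3/2}$.
\end{enumerate}
\end{thm}

In (a), the possibilities for $B$ with $\varphi_B=+\rho$ are listed in Proposition~\ref{potential}. In the other cases $B$ is a homogeneous bounded domain. Earlier results on homogeneous locally conformally K\"ahler manifolds concern compact or reductive groups~\cite{HK,GMO,ACHK}, Vaisman metrics~\cite{AHK}, and special classes of solvable groups (see the survey~\cite{AO}). The next statement applies to every compact solvmanifold $\Gamma\backslash G$ with a left-invariant structure.

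\begin{cor}\label{unimod}
Let $G$ be a simply-connected unimodular solvable Lie group with a left-invariant locally conformally K\"ahler structure which is neither K\"ahler nor Vaisman. Then $G$ is holomorphically isometric to $N\times\C^k$, $k\geq1$, with the metric $\Delta^{-1}dd^c(Q_\tau+\Delta)$, where $N$ is a homogeneous bounded domain and $dd^c\log\Delta>0$.
\end{cor}

We prove Theorem~\ref{main2} by induction over Abelian ideals, a method due to Gindikin, Pyatetskii-Shapiro and Vinberg in the isometric case~\cite{GPV}. The complexified orbits of a minimal ideal fiber $Y$. A partial Legendre transform, as in~\cite{Ki}, turns $\omega$ into a family of K\"ahler forms on the base, and positivity of the whole family forces a splitting of the base. The splitting fails for just one exponent, which produces $P_\lambda$.

\section{Bounded domains and flat bundles}

\subsection{Conventions}

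Manifolds are real-analytic germs at a base point $o$. All acting Lie algebras are amenable, and are replaced by their effective quotients when necessary. We regard them as Lie algebras of local group actions, so that $\mathrm{Ad}$ is the push-forward of vector fields. We identify real $(1,1)$-forms with Hermitian forms, and normalize $dd^c$ to be the Hessian on functions of $\im z$. The form $|\partial f|^2$ is normalized by $dd^ce^f=e^f(dd^cf+|\partial f|^2)$.

The nilpotent radical $[\Lg,\mathrm{rad}\,\Lg]$ acts nilpotently in every representation, and the quotient by it is the sum of a compact and an Abelian algebra. Hence $\Lg$ acts on an irreducible real module \emph{conformally}: $v$ acts as a scalar $\sigma(v)$ plus a skew-symmetric operator. The characters $\sigma$ of the composition factors of a module $U$ are its \emph{weights}. Once an element $Z\in\Lg$ is fixed, $U^\lambda$ denotes the sum of the generalized eigenspaces of $Z$ whose eigenvalues have real part $\lambda$.

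If $\Lg$ preserves a Riemannian metric, such as $\omega/\rho$, then $\Lh$ acts skew-symmetrically on $\Lg$ for some inner product, and the Killing form of $\Lg$ is negative definite on $\Lh$. In particular $\Lh$ meets Abelian ideals trivially.

We often use the following \emph{continuation principle}. Suppose that the action on a germ comes from a transitive action of the simply-connected group on a simply-connected manifold $O$. Then relative invariants and equivariant maps extend to $O$, and invariant conditions such as positivity persist there. This applies when $O$ is the universal covering of an orbit of an affine group. It also applies when the algebra consists of Killing fields on a germ of a simply-connected homogeneous Riemannian manifold~$O$.

\subsection{Spaces of Siegel type}\label{sec:siegel}

We recall some facts from~\cite{PS}. Let a triangular group with Lie algebra $\Lt$ act simply transitively on a homogeneous bounded domain. Its relative invariants are the multiples of the power functions $\Delta=\delta_1^{s_1}\cdots\delta_r^{s_r}$, where the characters of the $\delta_j$ are roots of $\Lt$ occurring in $[\Lt,\Lt]$. The tangent space is a direct sum of complex subspaces $T_1,\dots,T_r$ such that $\partial\delta_j$ is supported on $T_j$ and
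\begin{equation}\label{power}
-dd^c\log\delta_j=|\partial\log\delta_j|^2+h_j .
\end{equation}
Here $h_j\geq0$ is supported on $T_j$ and has rank $\dim_\C T_j-1$, and the sum is definite on $T_j$. Thus $dd^c\Delta<0$ if and only if all $s_j>0$ and $\sum s_j<1$. Likewise, $dd^c\Delta>0$ if and only if either all $s_j<0$, or all but one are negative, the remaining index has $\dim_\C T_j=1$, and $\sum s_j>1$.

A complex germ $N$ with a transitive algebra $\Lg$ is \emph{of Siegel type} if it has a relative invariant $\Delta_0$ with $dd^c\log\Delta_0<0$. This holds if $dd^c\rho<0$ for a relative invariant $\rho$. It also holds if $\rho$ is pluriharmonic and $dd^c(\rho\log\Delta)>0$: then $dd^c\log\Delta>0$ on $\ker\partial\rho$, and we take $\Delta_0=\rho^t/\Delta$ with $t$ large.

\begin{lem}\label{siegel}
A space $N$ of Siegel type is the germ of a homogeneous bounded domain, and its relative invariants are power functions. Moreover:
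\begin{enumerate}
\item[(i)] their characters are linear combinations of weights of $\mathrm{ad}\,\Lg$;
\item[(ii)] if $\dim N>0$, there is an element of the nilpotent radical of $\Lg$ which acts on its complex orbit as $\partial_w$, in a coordinate $w$ such that every relative invariant restricts to a multiple of a power of~$\im w$.
\end{enumerate}
\end{lem}

\Pf The invariant K\"ahler form $-dd^c\log\Delta_0$ is the differential of an invariant $1$-form. As an element of $\Lg^*$, this $1$-form has coadjoint stabilizer $\Lh$. So $\Lh$ generates a closed subgroup, and $N$ is the germ of a simply-connected homogeneous K\"ahler manifold. By~\cite{DN}, such a manifold fibers holomorphically over a homogeneous bounded domain, and the fiber is the K\"ahler product of a flat $\C^l$ and a flag manifold. By Stokes' theorem, a K\"ahler form with a bounded primitive admits neither compact curves nor flat complex lines. Hence $N$ is a bounded domain.

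The group $\mathrm{Aut}(N)^0$ is the identity component of a real linear algebraic group~\cite{Ka}. Let $G$ be the subgroup generated by $\Lg$, and $\bar G$ the identity component of its Zariski closure. Since $[\bar\Lg,\bar\Lg]=[\Lg,\Lg]$, the group $\bar G$ is amenable, normalizes $G$, and fixes the characters of $G$. So its isotropy group $K$ preserves each relative invariant of $G$, which is therefore a relative invariant of $\bar G=GK$. As $N$ is contractible, $K$ is maximal compact, and it has a triangular complement in $\bar G$~\cite{V}. This complement is simply transitive; let $\Lt$ be its Lie algebra.

The elements of $[\Lt,\Lt]$ are nilpotent and lie in $[\Lg,\Lg]$, so they lie in the nilpotent radical of $\Lg$. The weights of $\bar\Lg$ on this ideal vanish on the Lie algebra of $K$ and span the characters of $\Lt$, which gives (i). For (ii), take $\xi$ spanning a one-dimensional ideal of $\Lt$; then $\xi$ and $J\xi$ generate the affine group of a half-plane~\cite{PS}. \EPf

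\subsection{Flat bundles}

Write $z=a+\tau b$ with $a$, $b\in\R^k$. Then $dd^cQ_\tau$ is a constant multiple of $\sum da_j\wedge db_j$. This form is semipositive of rank $k$ and flat for fixed $\tau$. It is rescaled by the natural action of $CSp(2k,\R)\ltimes\R^{2k}$ on the pairs $(\tau,z)$.

A \emph{flat bundle} is an equivariant holomorphic Riemannian submersion $\pi:Y\to B$ from a self-similar K\"ahler space whose fibers are flat and have $\rho$ constant on them. Note that $\pi$ is Riemannian exactly when $\omega=\pi^*\omega_B+\Omega$, with $\Omega\geq0$ of rank equal to the dimension of the fibers.

\begin{lem}\label{kuga}
For a flat bundle, $Y=B\times\C^k$ and $\Omega=dd^cQ_\tau$ with $\tau$ holomorphic on $B$. The map $(\tau,z)$ is equivariant for every Lie algebra of holomorphic vector fields that preserves $\pi$ and rescales $\Omega$.
\end{lem}

\Pf The kernel of the closed form $\Omega$ identifies $Y$ with $B\times V$, where $V$ is a symplectic germ carrying a flat K\"ahler structure $J_\zeta$ for each $\zeta\in B$. These structures are all isomorphic. Hence the derivative of $J_\zeta$ along a $(1,0)$-vector of $B$ is its Lie derivative along the Hamiltonian field of a complex function $h$ on $V$.

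By integrability this derivative vanishes on $(1,0)$-vectors, so $h_{\alpha\beta}=0$ in flat complex coordinates. Its remaining components $h_{\bar\alpha\bar\beta}$ are therefore biharmonic. The stabilizer of $\zeta$ acts isometrically on $T_\zeta B$, and isometrically and transitively on the fiber. So these components extend to bounded functions on $\C^k$, and they are constant. Thus $h$ is quadratic, and the flat connection of $V$ does not depend on $\zeta$. In linear Darboux coordinates $(a,b)$, the structure $J_\zeta$ is given by $z=a+\tau(\zeta)b$, and integrability says that $\tau$ is holomorphic. The vector fields in the last assertion act on $V$ affinely, rescaling the symplectic form. \EPf

\begin{lem}\label{dilation}
Let $\Lg$ act transitively on a complex germ $Y_1$, and let $Z\in\Lg$ fix the base point, where the tangent space is $T^{\lambda_1}\oplus\dots\oplus T^{\lambda_m}$. Let $\Omega_1,\dots,\Omega_m$ be closed semidefinite $(1,1)$-forms, each rescaled by $\Lg$, with $\ker\Omega_j=\bigoplus_{i\neq j}T^{\lambda_i}$. If $\lambda_1\neq0$, then $T^{\lambda_1}$ is the vertical space of an equivariant holomorphic submersion $Y_1\to Y_2$. The form $\Omega_1$ is flat on the fibers, while the other $\Omega_j$ and all relative invariants descend to~$Y_2$.
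\end{lem}

\Pf The $T^{\lambda_j}$ extend to invariant distributions, and $\bigcap_{j>1}\ker\Omega_j$ is integrable. The forms $\Omega_j$ with $j>1$ descend to the leaf space, and so does the splitting they define. Hence the derivative of the transverse complex structure along the leaves is an invariant tensor in $(T^{\lambda_1})^*\otimes\bigoplus_{j>1}\mathrm{End}\,T^{\lambda_j}$. It vanishes, since $Z$ has weight $-\lambda_1$ on this space. In the same way the curvature of the leaves vanishes. A relative invariant is annihilated by $Z$, so its differential vanishes on $T^{\lambda_1}$ too. \EPf

\section{The fibration defined by an Abelian ideal}

Let $Y$ be a self-similar K\"ahler space, possibly with $\chi=0$, and let $\La\subset\ker\chi$ be a nonzero Abelian ideal. The functions $\omega(s,s')$ for $s$, $s'\in\La$ are constant. The complexified orbits of $\La$ are the fibers of an equivariant holomorphic submersion $Y\to Y_1$. We use coordinates $(z,y)$ in which the elements of $\La$ have $(1,0)$-parts $\sum s^\alpha(y)\partial_{z_\alpha}$; then $\Lg$ acts affinely in~$z$.

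Let $\Ls$ be the stabilizer of the fiber through $o$, and let $T=\Lg/\Ls$ be the tangent space of $Y_1$. The kernel of the action of $\Ls$ on the fiber lies in $\Lh$. It carries an invariant definite form, so $\Ls$ has only zero weights on it.

At each point of the fiber, the restriction of $\omega$ to the normal space defines a positive Hermitian form $H$ on $T$, the \emph{horizontal form}. Fix $Z\in\Ls$. We say that a function has \emph{exponent} $a$ if, along the flow of $Z$, it is a finite combination of terms $t^je^{bt}$ with $\mathrm{Re}\,b=a$. Functions with distinct exponents are linearly independent. By equivariance,
\begin{equation}\label{exponent}
H(v,v')\mbox{ has exponent }\chi(Z)-\lambda-\lambda'\quad\mbox{for }v\in T^\lambda,\ v'\in T^{\lambda'}.
\end{equation}

\subsection{Flat fibers}

Let $g$ denote the Hermitian metric and $\square$ the complex Laplacian of the fiber. Restrict to a curve in $Y_1$, with coordinate $y$. By a change of $z$, affine on the fibers, arrange that $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$ and $g_{y\bar\beta}=0$ at a given point. Differentiating $H=g_{y\bar y}-g_{y\bar\beta}g^{\bar\beta\alpha}g_{\alpha\bar y}$ and using $d\omega=0$, we get at that point the well-known formula (cf.~\cite{S})
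\begin{equation}\label{schumacher}
\square H+|K|^2=\partial_y\partial_{\bar y}\log\det(g_{\alpha\bar\beta}),\qquad K_{\bar\gamma\bar\beta}=\partial_{\bar\gamma}g_{y\bar\beta}.
\end{equation}
The tensor $K$ is the derivative of the complex structure of the fibers along the horizontal lift of $\partial_y$, up to a constant factor.

\begin{lem}\label{polynomial}
Suppose that $g_{\alpha\bar\beta}$ does not depend on $z$. Then the coefficients of $\omega$ and of $H$ are polynomials of degree at most $2$ in $z$, $\bar z$. If moreover $\omega$ is nondegenerate on $\La$, then $\square H\leq0$.
\end{lem}

\Pf An element $s\in\La^\C$ has the form $s^\alpha\partial_\alpha+\tilde s^{\bar\alpha}\partial_{\bar\alpha}$, with $s^\alpha$ holomorphic and $\tilde s^{\bar\alpha}$ antiholomorphic in $y$. The equation $L_s\omega=0$ gives
\begin{equation}\label{killing}
s^\gamma\partial_yg_{\gamma\bar\beta}+\tilde s^{\bar\gamma}\partial_{\bar\gamma}g_{y\bar\beta}+(\partial_ys^\alpha)g_{\alpha\bar\beta}=0 .
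\end{equation}
So $\partial_{\bar\gamma}g_{y\bar\beta}$ is constant on the fibers, as is $\partial_\gamma g_{y\bar\beta}=\partial_yg_{\gamma\bar\beta}$. Thus $g_{y\bar\beta}$ is affine, and $\partial_{\bar\beta}g_{y\bar y}=\partial_{\bar y}g_{y\bar\beta}$ shows that $g_{y\bar y}$ is quadratic.

Suppose that $\omega$ is nondegenerate on $\La$. The Hermitian form $\eta(s,s)=|(\tilde s^{\bar\alpha})|^2-|(s^\alpha)|^2$ on $\La^\C$ is a multiple of $\omega(s,\bar s)$, so it does not depend on the point. It is positive on the holomorphic subbundle $\mathcal K_y=\{s: s^\alpha(y)=0\mbox{ for all }\alpha\}$. The metrics $\eta$ on $\mathcal K$ and $g$ on $\La^\C/\mathcal K$ define a norm on $\det\La^\C$. As $\Lg$ acts on $\La$ conformally symplectically with character $\chi$, the norm of a fixed volume element is invariant, hence constant. So for a holomorphic frame $s_i(y)$ of $\mathcal K$, the right-hand side of~(\ref{schumacher}) equals $-\partial_y\partial_{\bar y}\log\det\eta(s_i,s_j)$.

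Choose the frame orthonormal at the given point, with derivatives $s_i'$ that are $\eta$-orthogonal to $\mathcal K$. This expression is then $-\sum\eta(s_i',s_i')$. By~(\ref{killing}), the $(1,0)$-part of $s_i'$ has components $\tilde s_i^{\bar\gamma}K_{\bar\gamma\bar\beta}$. Hence the expression is at most $|K|^2$. \EPf

\begin{lem}\label{product}
Suppose that $\Lg$ acts conformally on $\La$, with weight $\sigma$.
\begin{enumerate}
\item[(i)] If $\chi=2\sigma$ on $\Ls$, then $g_{\alpha\bar\beta}$ does not depend on $z$.
\item[(ii)] If $\chi=2\sigma$ on $\Lg$ and $\chi(\Ls)=0$, then $Y$ is the K\"ahler product of the flat fiber and $Y_1$.
\end{enumerate}
\end{lem}

\Pf (i) As a quotient of $\La^\C$, the fiber has a constant Hermitian metric which $\Ls$ rescales with character $2\sigma$. The trace and the norm of $(g_{\alpha\bar\beta})$ with respect to it are invariant, hence constant. By the K\"ahler condition, the flat Laplacian of $g_{\alpha\bar\beta}$ is $\partial_\alpha\partial_{\bar\beta}\tr g=0$. A harmonic vector-valued function of constant norm is constant.

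(ii) Take an orthonormal basis of $\La$, and form the wedge products of maximal degree of the $(1,0)$-parts of its elements. The sum of their squared norms is invariant, hence constant. It equals $\det(g_{\alpha\bar\beta})$ times a sum of squared moduli of holomorphic functions of $y$. So the right-hand side of~(\ref{schumacher}) is nonpositive. The stabilizer acts by isometries, so its orbit is the whole affine fiber, and the quadratic polynomial $H$ is positive everywhere. It follows that $H$ is constant and $K=0$.

For horizontal lifts $V$, $V'$, the equation $d\omega=0$ shows that $\omega(V,V')$ is a Hamiltonian for the vertical part of $[V,V']$. So the horizontal distribution is integrable. Parallel transport along it preserves $\omega$ and, as $K=0$, the complex structure of the fibers. \EPf

\subsection{Isotropic ideals}\label{sec:legendre}

Let $\La$ be minimal, of dimension $k$ and weight $\sigma$. The kernel of $\omega|_\La$ is an ideal. So either $\omega|_\La$ is nondegenerate and $\chi=2\sigma$, or $\La$ is isotropic. Assume the latter.

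Then $\La$ is totally real, and we may assume that it consists of the real translations of $z\in\C^k$. There is an $\La$-invariant potential $\varphi(x,y)$, since $\omega|_\La$ is the only local obstruction. The components of $p=\partial_x\varphi$ are Hamiltonians of $\La$, so $\Lg$ acts on $p\in\R^k$ by similarities, with weight $\chi-\sigma$. Put $\psi(p,y)=x\cdot p-\varphi$. Then $x=\partial_p\psi$, and $\Hess_p\psi$ is positive definite and is rescaled by $\Lg$ with character $\chi$. The chain rule gives
\begin{equation}\label{legendre}
H=H(p)=-dd^c_y\psi(p,\cdot).
\end{equation}
This is the form obtained from $\omega$ by symplectic reduction at the level $p$.

Let $p_0=p(o)$, and let $\Lg_0$ be the stabilizer of $p_0$. Since $\Ls$ has an open orbit through $p_0$, we have $\Lg=\Lg_0+\Ls$. Hence $(Y_1,H(p_0))$ is a self-similar K\"ahler space under $\Lg_0$, which we call the \emph{reduced space}.

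\begin{lem}\label{normal}
Suppose that $\chi\neq2\sigma$ on $\Ls$, or that $\Ls$ fixes a point of the $p$-space. Then, on the fiber through $o$ and modulo affine functions, $\psi$ is a positive multiple of one of the following:
\begin{enumerate}
\item[(i)] $e^{\gamma p}$ with $\gamma\neq0$, where $k=1$ and $\Ls$ acts by translations;
\item[(ii)] $\psi_0(p+m)$, where $-m$ is fixed by $\Ls$. For $k=1$, $\psi_0$ is the solution $p^\beta/(\beta^2-\beta)$, $p\log p$ or $-\log p$ of $\psi_0''=p^{\beta-2}$ on $p>0$. For $k\geq2$, $\psi_0=|p|^\beta e^{\gamma\arg p}$ with $\beta>1$, and $\gamma=0$ if $k>2$.
\end{enumerate}
\end{lem}

\Pf Replace $\Ls$ by its image in the similarity algebra, and suppose first that $\chi\neq2\sigma$ on $\Ls$. If $\Ls$ contained a translation $v\neq0$ with $\chi(v)=0$, then $\partial_v\psi$ would be affine and $\Hess\psi(v,v)$ constant. The ratios of the eigenvalues of $\Hess\psi$ are constant on the orbit. So the relative invariant $\tr\Hess\psi$ would be bounded there, although its character $2\sigma-\chi$ is nonzero. Hence there is no such $v$.

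The nilpotent radical of $\Ls$ consists of such translations, so $\Ls$ is reductive. If its center contains a proper dilation, then $\Ls$ fixes the unique zero of that element. Otherwise $\Ls$ acts by isometries, transitively on $\R^k$. The fixed set of its compact semisimple part is nonempty and invariant, so that part is zero. A transitive Abelian algebra of isometries consists of translations. As $\chi$ is injective on it, we are in case (i).

Now let $\Ls$ fix the origin. The case $k=1$ is clear. If $k\geq3$, the semisimple part of $\Ls$ is transitive on spheres. After averaging, $\psi$ is radial with homogeneous Hessian, and convexity gives the claim. If $k=2$, then $\Ls=\C$. Modulo affine functions, $\psi$ is a multiple of $|p|^\beta e^{\gamma\arg p}$ if $\chi\neq0$ on $\Ls$, and is harmonic otherwise. The Hessian determinant of $|p|^\beta e^{\gamma\arg p}$ has the sign of $(\beta-1)(\beta^2+\gamma^2)$, so convexity again gives the claim. \EPf

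\section{Structure of self-similar K\"ahler spaces}

In this section we prove Theorem~\ref{main2} by induction on $\dim Y$. Call $Y$ \emph{regular} if it is a flat bundle over a space $B$ whose potential is a multiple of $\rho$, or is $\rho\log\Delta$ with $\rho$ pluriharmonic. By Lemma~\ref{kuga} this is case~(a). Call $Y$ \emph{exceptional} if it is as in (b) or (c) and all its plurisuperharmonic relative invariants are constant. We show that if $\chi\neq0$, then $Y$ is regular or exceptional.

For spaces of smaller dimension with $\chi\neq0$, we may therefore use the following consequences.
\begin{enumerate}
\item[(A)] The form $dd^c\rho$ is semidefinite on $\ker\partial\rho$.
\item[(B)] If $dd^c\rho\leq0$, the space is regular. If $dd^c\rho=0$, the potential of $B$ is $\rho\log\Delta$. Otherwise it is a multiple of $\rho$, and the fibers are the leaves of $\ker dd^c\rho$.
\end{enumerate}

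Below, a \emph{minimal ideal} is a minimal Abelian ideal $\La\subset\ker\chi$. We call it \emph{complete} if $\chi$ and $\sigma$ vanish on $\Ls$. We call it \emph{linear} if it is isotropic and $\Lg$ fixes a point of the $p$-space.

\subsection{Case of no minimal ideal}

\begin{prop}\label{compact}
If there is no minimal ideal, then $\Lg=\R Z\oplus\Lk$ with $Z$ central and $\Lk$ compact semisimple, and $\omega$ is a multiple of $dd^c\rho$.
\end{prop}

\Pf The ideal $\Lk=\ker\chi$ has zero radical, which gives the splitting; we take $\chi(Z)=1$. If $\Lh$ generates a closed subgroup $L$ of the simply-connected group $K$, then $\omega/\rho$ is the germ of a homogeneous locally conformally K\"ahler metric on $S^1\times K/L$. On a compact manifold such a metric is Vaisman~\cite{HK,GMO}. Then $Y$ is a K\"ahler cone with squared radius proportional to $\rho$, and the claim follows.

Suppose that $L$ is not closed. The form $\theta=i_Z\omega$ restricts to an invariant contact form on the $\Lk$-orbit. Its coadjoint stabilizer is $\Lh+\R\xi$, where $\xi$ defines the Reeb field, and this must be the Lie algebra of $\bar L$. So the invariant vector field $\xi$ preserves all invariant tensors. It is thus a holomorphic Killing field, with Hamiltonian proportional to $\rho$. A coadjoint stabilizer in $\Lk$ is self-normalizing, so $Z$ and $\xi$ span all invariant vector fields. Hence $JZ=aZ+b\xi$ with $b\neq0$. The gradient of $\rho$ is then a multiple of $Z+aJZ$, which rescales $\omega$ at the rate $1+a^2$. Since $L_{\nabla\rho}\omega$ is a multiple of $dd^c\rho$, we are done. \EPf

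\subsection{Case of a complete ideal}

\begin{prop}\label{complete}
If there is a complete ideal, then $Y$ is regular or exceptional.
\end{prop}

\Pf By Lemma~\ref{product}(i) the fibers are flat. The orbit of $\Ls$ is the whole affine fiber, and $\rho$ descends to $Y_1$. By Liouville's theorem, every plurisuperharmonic relative invariant descends as well. So if $Y$ is the K\"ahler product of the fiber and $Y_1$, the claim follows by induction. By Lemma~\ref{product}(ii), this covers the case in which $\omega|_\La$ is nondegenerate.

Let $\La$ be isotropic. Then $\psi$ is quadratic in $p$, and $H(p)>0$ for all $p\in\R^k$. By~(\ref{legendre}), the relative invariant $c=\tr\Hess_p\psi$ on $Y_1$ is plurisuperharmonic. Its character is $2\sigma-\chi$. If the reduced space is exceptional, then $c$ is constant, and Lemma~\ref{product}(ii) applies again.

Suppose that the reduced space is regular, with flat bundle $Y_1\to B$. We claim that all of $\Lg$ rescales the pull-back of $\omega_B$ with character $\chi$. This is clear if the potential is a multiple of $\rho$. If it is $\rho\log\Delta$, then by Lemma~\ref{siegel}(i) the character of $\Delta$ is the restriction to $\Lg_0$ of a combination of weights of $\mathrm{ad}\,\Lg$. These weights vanish on $\Ls$. Indeed, $\Ls$ has zero weights on itself because it acts on the fiber by Euclidean motions, and on $T$ by~(\ref{exponent}) because $H$ is polynomial. So $\Delta$ is a relative invariant of $\Lg$ on $Y_1$, and the claim follows.

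Thus $Y\to B$ is equivariant. It is a Riemannian submersion at $o$, hence everywhere. By Liouville's theorem $c$ is constant on the fibers of $Y_1\to B$. So $\chi=\sigma=0$ on the stabilizer of a fiber of $Y\to B$. By Lemma~\ref{product}(ii) this fiber is a product of two flat spaces, and $Y$ is regular. \EPf

\subsection{Case of a linear ideal}\label{sec:linear}

Let $\Lg$ fix $p=0$. By Lemma~\ref{normal} and homogeneity,
\begin{equation}\label{three}
\psi=c(y)\psi_0(p)+e(y)\cdot p+f(y),\qquad H(p)=C\psi_0(p)+E\cdot p+F,
\end{equation}
where $C=-dd^cc$, $E=-dd^ce$, $F=-dd^cf$, and $c$ is a relative invariant. The Euler field of the $p$-space is $\Lg$-invariant, so $\rho$ is a multiple of $\Hess_p\psi(p,p)$. Choose $Z\in\Ls$ acting on $p$ with weight $1$, and without rotation if $k=2$. Then $\chi(Z)=\beta$, and the three terms of $H$ have exponents $\beta$, $1$, $0$. By~(\ref{exponent}),
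\[ T=T_C\oplus T_E\oplus T_F,\qquad T_E=T^{(\beta-1)/2},\quad T_F=T^{\beta/2}, \]
where $T_C=T^0$ if $\beta\neq0,1$, and $T_C=0$ otherwise.

\begin{lem}\label{blocks}
Each of $C$, $E$, $F$ is definite on the corresponding summand and has the other two summands as its kernel. If $k\geq2$, then $E=0$.
\end{lem}

\Pf If $\beta=0$ or $1$, the two possible summands are orthogonal by~(\ref{exponent}), and $C$ is supported on $T^0$. There $H$ equals $F-C\log p$ or $p(E+C\log p)$. Positivity for all $p>0$ gives $C=0$, and the claim follows.

Let $\beta\neq0,1$. If $k\geq2$, then $T_E=0$, because $E\cdot p$ changes sign. If moreover $\gamma\neq0$, letting $\gamma\arg p\to-\infty$ on the covering of the orbit gives $E\cdot p+F\geq0$ for all $p$, so $E=0$. We may thus assume $\gamma=0$ in what follows.

By~(\ref{exponent}), the claim can fail only if one of the exponents $\beta$, $1$, $0$ is the mean of the other two. In that case the form with the middle exponent might pair the other two summands. If $c$ is constant, then $C=0$ and $T_C=0$, so there is no such pairing. Otherwise $c$ is the function $\rho$ of the reduced space, to which (A) and (B) apply. Note that $dc$ is $Z$-invariant, so it vanishes on $T_E+T_F$, and $T_C\neq0$.

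If $\beta=\frac12$, then $C$ is semidefinite on $T_E+T_F$ by (A). It vanishes on each of the two summands, so it does not pair them.

Let $\beta=2$ or $-1$. Then $C\geq0$ has kernel $T_E+T_F$. For each $t>0$, the space $(Y_1,H(tp_0))$ is self-similar under $\Lg_0$. By (B) it is a flat bundle, and $H(tp_0)=\lambda_tC+\Omega_t$ with $\Omega_t$ as in Lemma~\ref{kuga}. Let $S$ be the leaf of $\ker\Omega_1$ through the base point. Its stabilizer in $\Lg_0$ is transitive on it, and $dd^cc<0$ on $S$. Applying (B) to $(S,H(tp_0))$, we find that $\Omega_t|_S=\kappa_tC|_S$ for a constant $\kappa_t$.

We restrict this equation to the curve in $S$ given by Lemma~\ref{siegel}(ii). There $c$ is a multiple of $(\im w)^a$, and $0<a<1$ by strict concavity. So $C$ is a nonzero multiple of $(\im w)^{a-2}|dw|^2$. On the other hand, the curve is the complex orbit of an element of the nilpotent radical, which acts on $\R^{2l}$ (the fiber in Lemma~\ref{kuga}) by a unipotent affine flow. Hence $\tau$ and $z$ are rational in $w$, and $\Omega_t$ is rational in $w$, $\bar w$. It follows that $\kappa_t=0$.

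So the $H(tp_0)$-orthogonal complement of $T_E+T_F$ is the tangent space of $S$ for every $t$. A nonzero pairing of $T_C$ with $T_F$ by $E\cdot p_0$, or with $T_E$ by $F$, would make this complement depend on $t$. Since $p_0$ may be any point of its orbit, the lemma is proved. \EPf

The action on $p$ is linear, so $\Lg$ rescales each of $C$, $E$, $F$. Thus Lemma~\ref{dilation} applies to these forms.

\begin{prop}\label{linear}
If there is a linear ideal, then $Y$ is regular.
\end{prop}

\Pf Let $\beta\neq0$. Then $\varphi=p\cdot\partial_p\psi-\psi=\lambda\rho-f$ with $\lambda\neq0$. By Lemma~\ref{dilation}, $T_F$ is the vertical space of a submersion $Y_1\to Y_2$ with flat fibers, and $c$, $E$ descend. After we translate $z$ by a holomorphic function of $y$, the function $e$ descends too. As $\rho$ is a function of $x-e$ and $c$, it is defined on $B=\C^k\times Y_2$. Now $\omega=\lambda\,dd^c\rho+F$ exhibits $Y\to B$ as a flat bundle.

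Let $\beta=0$. We may take $\rho=c$, which is pluriharmonic, and
\[ \varphi=\rho\log p-\rho-f,\qquad p=\rho/(e-x). \]
By Lemmas~\ref{dilation} and~\ref{kuga}, applied to $T_E$, we have $Y_1=Y_2\times\C^l$ and may assume $e=-Q_\tau$. Here $(Y_2,F)$ is self-similar with the same $\rho$. By (B), $Y_2$ is a flat bundle over some $B_2$, and $F=dd^c(Q_{\tau'}+\rho\log\Delta)$. The Siegel upper half-space is a bounded domain, so by continuation and Liouville's theorem $\tau$ descends to $B_2$. Hence the relative invariant $p$ is a function on $B=B_2\times\C^l\times\C$. Finally, $\omega=dd^cQ_{\tau'}+dd^c(\rho\log(p\Delta))$ exhibits $Y\to B$ as a flat bundle. \EPf

\subsection{The remaining ideals with flat fibers}

\begin{prop}\label{flat}
Suppose that no minimal ideal is complete or linear, and that $\chi=2\sigma$ on $\Ls$ for some minimal ideal. Then $Y$ is exceptional, as in~(b).
\end{prop}

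\Pf Take $Z\in\Ls$ with $\sigma(Z)=1$ and $\chi(Z)=2$. It has a unique zero $o'$ in the affine fiber. By Lemmas~\ref{product}(i) and~\ref{polynomial}, $\omega$ extends analytically along the whole affine fiber, and $H$ is a polynomial of degree at most $2$. By~(\ref{exponent}), $Z$ has weights in $\{0,\frac12,1\}$ on $T$. Its weights on $\Ls$ are $0$ and $1$. So $\Lg=\Lg^0+\Lg^{1/2}+\Lg^1$, and $W=\Lg^1$ is an Abelian ideal with $\La\subset W\subset\ker\chi$.

Suppose that the kernel of $\omega|_W$ contains a minimal ideal. In the $p$-space of that ideal, take the zero of $Z$ as origin. Translations have weight $1$, so only elements $v\in W$ could move the origin. They move it by $\omega(v,\cdot)=0$. The ideal would thus be linear. Hence $\omega|_W$ is nondegenerate.

Consider now the fibration $Y\to Y_2$ defined by $W$, with affine fiber $\mathcal F$ through $o$ and origin $o'$. All weights of $Z$ on $\mathcal F$ equal $1$, and $L_Zg=2g$. Expanding at $o'$, we see that the metric of $\mathcal F$ is constant. The stabilizer of $\mathcal F$ is spanned by $W$ and by elements of weight less than $1$, and the latter vanish at $o'$. So it acts on $\mathcal F/W$ by linear similarities, with an open orbit. We have $W\neq\mathcal F$ because $\chi(\Lh)=0$, and $\dim W$ is even. Hence the orbit of $o$ is $\mathcal F\setminus W$.

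The weights of $Z$ on the tangent space of $Y_2$ are $0$ or $\frac12$. For a nonzero vector $v$ of weight $\lambda$, the horizontal norm $H(v,v)$ is a homogeneous polynomial of degree $2-2\lambda$ on $\mathcal F$. It is positive off $W$, and superharmonic by Lemma~\ref{polynomial}. This is impossible, so $Y_2$ is a point and $Y$ is flat. Clearly $\rho$ is a multiple of the squared distance to $W$.

Finally, $W+JW=\mathcal F$, and for generic $s\in W$ the line $o+\C s$ misses $W$. Liouville's theorem on these lines shows that plurisuperharmonic relative invariants are constant. \EPf

\subsection{The exponential and the cubic case}

We now assume that no minimal ideal is linear, and that $\chi\neq2\sigma$ on $\Ls$ for every minimal ideal. We fix one of them. It is isotropic, and Lemma~\ref{normal} applies.

\begin{prop}\label{exponential}
In case (i) of Lemma~\ref{normal}, $Y$ is regular.
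\end{prop}

\Pf We have $\psi=c(y)\exp(\gamma(y)p)+e(y)p+f(y)$. As $\gamma p\to+\infty$, the term $-c|\partial\gamma|^2p^2\exp(\gamma p)$ would dominate $H(p)$, so $\gamma$ is constant. Thus $\Lg$ acts on $p$ by translations, and $H=C\exp(\gamma p)+Ep+F$ with $C$, $E$, $F$ as in~(\ref{three}).

Take $Z\in\Ls$ acting as $\partial_p$. By~(\ref{exponent}), $T=T^0\oplus T^{\gamma/2}$, with $C$ supported on the first summand and $E$, $F$ on the second. Positivity for all real $p$ gives $E=0$, so we may assume $e=0$. Then $\rho=c\exp(\gamma p)=x/\gamma$ is pluriharmonic, and $\omega=dd^c(\rho\log(\rho/c))+F$. Lemma~\ref{dilation}, applied to $T^{\gamma/2}$, gives the flat bundle. \EPf

\begin{prop}\label{cubic}
In case (ii) of Lemma~\ref{normal}, $Y$ is exceptional, with potential $P_\lambda$.
\end{prop}

\Pf \emph{The exponent.} We have $\psi=c(y)\psi_0(p+m(y))+e(y)\cdot p+f(y)$, and we take $m=0$ at the base point. The map $m$ is equivariant and the ideal is not linear, so $dm\neq0$. Choose $Z$ as in subsection~\ref{sec:linear}. Then $dm$ is supported on $T^1$. Take $v\in T^1$ with $\partial m(v)\neq0$. By~(\ref{exponent}), only terms of exponent $\beta-2$ occur in $H(v,v)$. These are the negative term
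\[ -c\,\Hess\psi_0\bigl(\partial m(v),\overline{\partial m(v)}\bigr), \]
together with a constant if $\beta=2$, or a linear function of $p$ if $\beta=3$. If $\beta=2$, then $\gamma\neq0$ because $\chi\neq2\sigma$ on $\Ls$; the negative term is then unbounded, which is impossible. So $\beta=3$, and a linear function is positive on the orbit. This forces $k=1$.

Now $H$ is a cubic polynomial in $p$, and $\chi(Z)=3$. Hence
\[ \Lg=\Lg^0+\Lg^{1/2}+\Lg^1+\Lg^{3/2}+\Lg^2,\qquad\Lg^2=\La=\R s, \]
with $\Lg^\lambda\cong T^\lambda$ for $\lambda=\frac12$, $1$, $\frac32$. An element $v\in\Lg^1$ translates $p$ by $\mu(v)=-dm(v)$, which is proportional to $\omega(s,v)$. The other elements of positive weight preserve $p$.

\emph{The space $\Lg^1$.} For symplectic vector fields, $\omega(v,v')$ is a Hamiltonian of $\pm[v,v']$, and
\begin{equation}\label{cyclic}
\omega([v,v'],v'')+\omega([v',v''],v)+\omega([v'',v],v')=0.
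\end{equation}
Fix $n\in\Lg^1$ with $\mu(n)=1$, and let $v$, $v'\in\ker\mu$. Taking $v''=n$ in~(\ref{cyclic}) gives $[v,v']=0$, so $\omega(v,v')$ is constant. On the fiber it has exponent $1$, so it is zero. Thus $\ker\mu$ is a real hyperplane of $T^1$ which is isotropic for $H(p)$. It follows that $\Lg^1=\R n+\R u$ with $\mu(u)=0$.

For $v\in\Lg^{1/2}$ and $v'\in\Lg^{3/2}$, equation~(\ref{cyclic}) gives $\omega([u,v],v')=0$. Hence $[u,\Lg^{1/2}]=0$, and $\La_2=\R u+\R s$ is an isotropic Abelian ideal.

\emph{The surface.} The fiber $S$ of $\La_2$ through $o$ is the orbit of $\R Z+\Lg^1+\Lg^2$. On $S$, the function $c$ is constant, and $m$ is the imaginary part of a holomorphic coordinate which $u$ translates. Use an $\La_2$-invariant potential on $S$. Invariance under $n$ and $Z$ gives, up to a constant factor, $\psi_{pp}=p+m$ and $\psi_{mm}=-\kappa(p+m)$, where $\kappa>0$ by~(\ref{legendre}). In coordinates adapted to $Z$ we get
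\begin{gather*}
6\psi=p^3+3p^2m-3\kappa pm^2-\kappa m^3,\\
2x=(p+m)^2-(1+\kappa)m^2,\qquad -2\psi_m=\kappa(p+m)^2-(1+\kappa)p^2.
\end{gather*}
With $x_1=m$ and $x_2=2x/(1+\kappa)$, the potential $xp-\psi$ is $\frac{1+\kappa}6P_\lambda$, where $\lambda=2\sqrt{1+\kappa}>2$. The Hamiltonian of $u$ with exponent $2$ is a multiple of $\psi_m$. It changes sign on the orbit $p+m>0$. Its derivative along $n$ is not constant, so $[n,u]\neq0$.

\emph{There is nothing else.} Suppose that $v$, $v'\in\Lg^{1/2}$ are nonzero and $v'=Jv$ in $T$. They commute with $\La_2$, and they preserve its Hamiltonians, since a constant of nonzero exponent vanishes. So $\omega(v,v')$ is the horizontal norm of $v$ for the fibration defined by $\La_2$, and it is positive on the whole orbit. But it has exponent $2$ and is a Hamiltonian of $\pm[v,v']\in\R u$. So it is a multiple of $\psi_m$, a contradiction. Thus $\Lg^{1/2}=0$.

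Now $\Lg^1+\Lg^2$ is an ideal. On $Y_1$ we have $n^{1,0}=t\,u^{1,0}$ for a holomorphic function $t$. The weight of $n$ modulo $\La_2$ is $\nu=\chi-\sigma$. As $[n,u]\neq0$, the weight of $u$ modulo $\La$ is $\sigma-\nu$. So $|\im t|$ is a relative invariant with character $\sigma-2\nu=\chi-3\nu$, which is also the character of $c$. Hence $c$ is pluriharmonic. Since $H=-\frac16p^3dd^cc$ on $T^0$, we get $T^0=0$, that is, $\Lg^0\subset\R Z+\Lh+\La$.

Finally, $\Lg^{3/2}$ is now an Abelian ideal whose only weight is $\chi/2$, so it vanishes by our standing assumption. Therefore $Y=S$. Its relative invariants are multiples of powers of $x_2+x_1^2$, and no nonconstant power is concave. \EPf

\textit{Proof of Theorem~\ref{main2}.} Propositions~\ref{compact}, \ref{complete} and \ref{linear}--\ref{cubic} cover all cases. They use the induction hypothesis only for spaces of smaller dimension with $\chi\neq0$. \EPf

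\section{Spaces with a relatively invariant potential}

\begin{prop}\label{potential}
Let $B$ be a self-similar K\"ahler space with $\omega=dd^c\rho$. Then there is an equivariant holomorphic submersion $B\to N$ such that, in suitable fiber coordinates and with $a>0$, $\rho$ has one of the following forms:
\begin{enumerate}
\item[(i)] $\Delta$, with $B=N$;
\item[(ii)] $\exp(\Phi-\im w)$, with $dd^c\Phi$ an invariant K\"ahler form on $N$;
\item[(iii)] $\Delta\,(Q_\tau-\im w)^a$, with $k\geq1$;
\item[(iv)] $\Delta\exp((Q_\tau-\im w)/\delta)$, with $\delta$ pluriharmonic and nonconstant;
\item[(v)] $\Delta\,(|x|e^{-\gamma\arg x})^a$, with $k\geq2$, and $\gamma=0$ if $k>2$.
\end{enumerate}
Except in (ii), $N$ is of Siegel type, $\Delta$ and $\delta$ are relative invariants on $N$, and $\tau$ is a period map on $N$. Every period map on $B$ descends to~$N$.
\end{prop}

\Pf We first note that the last assertion follows from the others. In (ii)--(v), the whole model fiber is homogeneous for the metric $\omega/\rho$, so a period map extends to its universal covering. The complex lines through a point which are contained in the model fiber span the tangent space. By Liouville's theorem the period map is constant on the fiber.

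We argue by induction. If there is no minimal ideal, let $Z$ be as in Proposition~\ref{compact}. Both $Z$ and $JZ$ commute with $\Lg$, so $\log\rho$ has constant derivatives along them. This gives (ii).

Otherwise take a minimal ideal, and use $\varphi=\rho$ as the invariant potential. The ideal is isotropic and $p=\partial_x\rho$ transforms linearly, so subsection~\ref{sec:linear} applies. As $\rho$ is not a function on $Y_1$, we have $\beta\neq0$, and $\varphi=\lambda\rho-f$ forces $f=0$.

If $\beta=1$, then $c$ is pluriharmonic, $E$ is a K\"ahler form on $Y_1$ which $\Lg$ rescales like $c$, and $\rho$ is a multiple of $c\exp((x-e)/c)$. If $c$ is constant, this is (ii). Otherwise (B) allows us to take $-e=Q_\tau+c\log\Delta$, and we obtain~(iv).

Let $\beta\neq1$, and put $\alpha=\beta/(\beta-1)$. If $k\geq2$, then $E=0$ and $C>0$ by Lemma~\ref{blocks}. We take $N=Y_1$ and $e=0$. Inverting $x=c\,\partial_p\psi_0$ gives~(v).

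If $k=1$, Lemmas~\ref{dilation} and~\ref{kuga} give $Y_1=B_1\times\C^l$, with $e=-Q_\tau$ and with $c$ defined on $B_1$. Write $x=-\im w$. Then $\rho$ is a multiple of
\[ c^{1-\alpha}\,|Q_\tau-\im w|^\alpha, \]
and $Q_\tau-\im w$ has the sign of $\beta-1$. Where $\delta_0=\im w-Q_\tau$ is positive, $-\log\delta_0$ is plurisubharmonic, and strictly so in $(z,w)$. Hence the domain $\{\delta_0>0\}$ over a space of Siegel type is again of Siegel type.

If $\beta>1$ or $\beta<0$, then $dd^cc<0$, so $B_1$ is of Siegel type. We obtain (iii) if $\beta>1$ and $l\geq1$, and (i) otherwise.

If $0<\beta<1$, then $\alpha<0$ and $dd^cc>0$. If $B_1$ is a point, we obtain~(i). Otherwise, by induction, $c$ has one of the five forms over some $N_1$, and $\tau$ descends to $N_1$. Put $N=\{\delta_0>0\}\subset N_1\times\C^l\times\C$. The algebra $\Lg$ acts on $N$, since it acts on $N_1\times\C^l$ and rescales $\delta_0$. Then $\rho=c^{1-\alpha}\delta_0^\alpha$ has over $N$ the same form as $c$ has over $N_1$. In case (ii) the new potential is $(1-\alpha)\Phi+\alpha\log\delta_0$. \EPf

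\textit{Proof of Corollary~\ref{unimod}.} Let $n=\dim_\C G\geq2$. The $\omega$-gradient of $\rho$ is left-invariant. By unimodularity it preserves the invariant volume $\rho^{-n}\omega^n$, which means that
\[ \rho\,\tr_\omega dd^c\rho=n\,\tr_\omega|\partial\rho|^2. \]
This excludes $\varphi_B=-\rho$ and $\varphi_B=\rho\log\Delta$ in Theorem~\ref{main2}. It also excludes~(c), where evaluation at $(x_1,x_2)=(0,1)$ gives the factor $\frac23$ in place of $n$. In case (b) it forces the subspace to be a point, and the metric is Vaisman.

There remains $\varphi_B=\rho$. With $m=\dim_\C B$, the equation reads $\tr_\omega|\partial\rho|^2=\frac mn\rho$. If $m<n$, then $dd^c\log\rho>0$ on $B$. So $B$ is of Siegel type and the metric has the stated form locally. The local isometry extends, since both spaces are simply-connected and homogeneous.

If $m=n$, then $dd^c\log\rho$ is semipositive and degenerate. In cases (iii) and (v) of Proposition~\ref{potential}, this form is negative in the $w$-direction and the radial direction, respectively. In case (iv), the $w$-direction is null but not in the kernel. In case (i), (\ref{power}) shows that $\partial\rho$ would vanish on the kernel, contradicting $dd^c\rho>0$. So we are in case (ii), which is a K\"ahler cone, and the metric is Vaisman. \EPf

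\section{Classification of the hypersurfaces}

\textit{Proof of Theorem~\ref{main1}.} The sphere is of type I. If $M$ is not spherical, its Cartan--Chern--Moser curvature~\cite{C,CM} vanishes nowhere. There is then a unique contact form $\theta$ with positive Levi form for which this curvature has norm one. So $\Lg$ preserves $\theta$ and a Riemannian metric. We embed $M$ in $\C^{n+1}$ and extend $\Lg$ holomorphically.

\emph{The semisimple case.} Here $\Lg$ is compact. If $\Lh$ generates a closed subgroup, then $M$ is locally a compact homogeneous strictly pseudoconvex CR manifold. By~\cite{MN,AHR}, such a manifold is locally a homogeneous circle bundle over a flag manifold, hence of type I, or else of type VI. If the subgroup is not closed, then, as in Proposition~\ref{compact}, the Reeb field preserves the CR structure. So $M$ is of type I.

Otherwise let $\La$ be a minimal Abelian ideal, of dimension $k$. Since $\La$ preserves $\theta$, the form $d\theta$ vanishes on $\La$, so $\La$ is totally real. It is not tangent to the contact distribution at $o$. Otherwise it would be so everywhere, and a contact vector field with this property is zero.

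\emph{The case $k\geq2$.} Let $\La$ act by real translations in coordinates $(z,y)\in\C^k\times N$. Then $M$ is given by $x\in\Sigma_y$, where the $\Sigma_y\subset\R^k$ are strictly convex hypersurfaces. Each is an orbit of an algebra of similarities. This algebra contains no translations, so it is reductive, and it is locally transitive on the normal directions. For $k\geq3$, its compact semisimple part is already transitive, and $\Sigma_y$ is a sphere. For $k=2$, $\Sigma_y$ is a circle or a logarithmic spiral.

So the support function of $\Sigma_y$ is $c(y)|p|e^{\gamma\arg p}+e(y)\cdot p$, where $c$ is a relative invariant on $N$. Writing $\Sigma_y$ as a graph and using~(\ref{legendre}), we see that strict pseudoconvexity means
\[ H(p)=C|p|e^{\gamma\arg p}+E\cdot p>0,\qquad C=-dd^cc,\quad E=-dd^ce. \]
By continuation this holds for all $p\neq0$ and all values of $\arg p$. If $\gamma\neq0$, letting $\gamma\arg p\to-\infty$ gives $E=0$, and then $C>0$.

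If $\gamma=0$, adding $H(p)$ and $H(-p)$ gives $C>0$. The space $(N,H(p))$ is self-similar under the stabilizer of the ray through $p$, with $\rho=c$. If $N$ is not a point, (B) shows that $H(p)$ is a multiple of $C$. So $E=C\otimes x_0$ for a vector $x_0\in\R^k$. By equivariance, $x_0$ is fixed by the rotations in the stabilizer of $y$, so again $E=0$. In both cases we may take $e=0$, and $M$ is of type IV by Lemma~\ref{siegel}.

\emph{The case $k=1$.} Let $\La$ act by real translations of $w$, so that $M$ is given by $\im w=\varphi$, with $\varphi$ a function on a complex germ $Y$. The algebra $\Lg$ rescales $\partial_w$, and hence the K\"ahler form $dd^c\varphi$. Thus $Y$ is self-similar. Adding a pluriharmonic function to $\varphi$, or multiplying it by a positive constant, gives an equivalent hypersurface.

If $\chi=0$, then $M$ is of type I. Otherwise we apply Theorem~\ref{main2}. Case (b) gives the sphere and case (c) gives type V. In case (a), the potentials $-\rho$ and $\rho\log\Delta$ give types II and III, by Lemma~\ref{siegel}.

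If $\varphi_B=\rho$, then $M$ is given by $\delta_0=\rho$, where $\delta_0=\im w-Q_\tau$. We apply Proposition~\ref{potential} to $B$. Its case (i) gives type II. In the other cases $\tau$ descends to $N$, and $M$ projects equivariantly and submersively to the domain $N'=\{\delta_0>0\}$ over $N$. With primes marking the fiber data of $B\to N$, the equation $\delta_0=\rho$ reads, in cases (ii)--(v) respectively,
\begin{gather*}
\im w'=\Phi-\log\delta_0,\qquad \im w'=Q_{\tau'}-(\delta_0/\Delta)^{1/a},\\
\im w'=Q_{\tau'}+\delta\log(\Delta/\delta_0),\qquad |x'|=e^{\gamma\arg x'}(\delta_0/\Delta)^{1/a}.
\end{gather*}
These are of types I--IV over $N'$.

\emph{The converse.} In types I--III and V, the hypersurface is the graph of a K\"ahler potential exactly under the conditions of Table~1. Every holomorphic homothety of the metric lifts to an automorphism of the graph, so it suffices to find a transitive amenable algebra of homotheties. In type I it is given. In types II and III, we take the translations of $(a,b)\in\R^{2k}$ together with $\Lg$. Here $\Lg$ acts on $\R^{2k}$ by its symplectic representation plus half the character of $\Delta$ or $\delta$, respectively. In type V, we take the real translations of $z_1$, $z_2$, all translations of the other coordinates, the dilation with weights $1,2,\frac32,\dots,\frac32$, and the holomorphic extension of $\partial_{x_1}-2x_1\partial_{x_2}$.

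Type IV is strictly pseudoconvex by the formula for $H(p)$. It is homogeneous under the real translations of $z$, the linear similarities preserving $|x|e^{-\gamma\arg x}$, and $\Lg$ acting on $z$ by the character of $\Delta$. Type VI is classical~\cite{MN}. \EPf

\end{document}
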